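\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{defi}[theo]{\bf Definition}

\begin{document}

\title{\bf A short proof of the contraction family\\ for porous medium\\ and fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
{\small We give a short proof of the two-parameter contraction theorem of Chmaycem, Jazar and Monneau, with its exact dissipation term and for all admissible exponents. Besides the classical theory of the equation, it uses the convexity of $\sinh$, one integration by parts on a torus, and Fatou's lemma.}

\medskip
\noindent{\small{\bf AMS Classification:} 35K55, 35K65.}\\
{\small{\bf Keywords:} contraction, porous medium equation, fast diffusion, periodic approximation.}

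\section{Introduction}

In this paper, we simplify the proof of the contraction family discovered in \cite{CJM}. Fix $d\ge1$ and $0<m<2$, and write $n=m-1$. The equation under study is
\begin{equation}\label{eq}
mU_t=\Delta U^m\quad\mbox{on}\quad Q=(0,+\infty)\times\Omega,\qquad \Omega=\R^d,
\end{equation}
with initial data
\begin{equation}\label{data}
0\le U_0\in L^1(\Omega)\cap L^\infty(\Omega).
\end{equation}

\begin{defi}\label{def}{\bf (Notion of solution)}\\
A bounded measurable function $U\ge0$ solves (\ref{eq}) with initial data $U_0$ if
$$\iint_Q\Big\{U\eta_t+\frac{U^m}{m}\Delta\eta\Big\}\,dx\,dt+\int_\Omega U_0\,\eta(0,\cdot)\,dx=0
\quad\mbox{for all}\quad\eta\in C_c^\infty(\overline Q).$$
\end{defi}
Under (\ref{data}), exactly one such function belongs to $C([0,+\infty);L^1(\Omega))$ (see \cite{BeC,BrC,V}). We call it \emph{the} solution.

Classical contractions for (\ref{eq}) hold in $L^1$, in $H^{-1}$ (see \cite{V}) and, in a suitable range of $m$, in the $2$-Wasserstein distance \cite{O}. Chmaycem, Jazar and Monneau \cite{CJM} proved that $\int_\Omega(V^\alpha-U^\alpha)_+^p$ is also nonincreasing along any two solutions, where $y_+=\max(y,0)$. Their exponents range over the set
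$$K_{|n|}=\big\{(\alpha,p):\ |n|\le\alpha\le1,\ \ P_-(\alpha)\le p\le P_+(\alpha)\big\}\qquad(n\neq0),$$
$$P_\pm(\alpha)=1+\frac{2}{n^2}(1-\alpha)\big(\alpha\pm\sqrt{\alpha^2-n^2}\big),$$
and over $K_0=\{(\alpha,p):\ 0<\alpha\le1,\ \alpha p\ge1\}$ when $n=0$. Monneau \cite{M} presented a general method for designing contractions and applied it to the porous medium equation. For heat flows, the monotonicity of convex integral functionals of two solutions is proved in great generality in \cite{LS}.

The only proof we know of the full theorem is the one in \cite{CJM}. It works on $\R^d$ with a cut-off function. The resulting errors are controlled by an auxiliary gradient estimate and by quantitative lower bounds on a $2\times2$ matrix, which are established in the interior of $K_{|n|}$. Limits are then taken in turn in the cut-off, an exponential weight, a truncation, a lifting of the data, the data themselves, and the exponents.

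Our starting point is that none of these errors needs to be estimated. The left-hand side of the inequality to be proved is lower semicontinuous under \emph{local} convergence. We may therefore replace the solutions by periodic ones, without any control at infinity. In the periodic case only the sign of the matrix matters, and this sign follows from $|\sinh\gamma s|\le|\gamma|\,|\sinh s|$ for $|\gamma|\le1$. The cut-off, the weight, the gradient estimate and the lower bounds all disappear. A single approximating sequence handles general data, and the boundary of $K_{|n|}$ is treated together with its interior, except for the classical point $(1,1)$.

Several ingredients come from \cite{CJM}: the matrix and its determinant, the integration by parts against a truncated power, the use of Sacks' theorem, and inequality (\ref{power}) below. That paper also remarks, without proof, that equality holds on the torus. Periodic approximation is itself a standard device. No result of \cite{CJM} is assumed here.

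Section 2 states the theorem and Section 3 proves it.

\section{Main result}

For $0<\alpha\le1$ and $p>1$, put
$$\gamma=\frac n\alpha,\qquad \Gamma=\frac{1-\alpha}{\alpha(p-1)},$$
and, for $u,v>0$,
$$Q_{\alpha,p}(v,u)=(p-1)\begin{pmatrix}
v^\gamma\big(1-\Gamma+\Gamma\frac uv\big)&-\frac12(v^\gamma+u^\gamma)\\[4pt]
-\frac12(v^\gamma+u^\gamma)&u^\gamma\big(1-\Gamma+\Gamma\frac vu\big)
\end{pmatrix}.$$
The only point of $K_{|n|}$ with $p\le1$ is $(1,1)$, and there we put $Q_{1,1}=0$. Denoting the entries of $Q_{\alpha,p}(v,u)$ by $Q_{ij}$, we define the dissipation on $\{v>u>0\}$ by
$$e[v,u]=(v-u)^{p-2}\big(Q_{11}|\nabla v|^2+2Q_{12}\,\nabla v\cdot\nabla u+Q_{22}|\nabla u|^2\big).$$
The following statement is Theorem 2.1 of \cite{CJM}.

\begin{theo}\label{main}{\bf (The contraction family)}\\
Let $|n|<1$ and $(\alpha,p)\in K_{|n|}$. Let $U,V$ be the solutions of (\ref{eq}) with initial data $U_0,V_0$ as in (\ref{data}), and put $u=U^\alpha$, $v=V^\alpha$. Each of $u$ and $v$ belongs to $C(Q)\cap L^\infty(Q)\cap C([0,+\infty);L^p(\Omega))$ and is $C^\infty$ on the subset of $Q$ where it is positive. Furthermore $e[v,u]\ge0$ on $\{v>u>0\}$, and for every $t\ge0$
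\begin{equation}\label{ineq}
\int_\Omega(v(t)-u(t))_+^p\,dx+p\int_0^t\!d\tau\int_{\{v>u>0\}}e[v,u]\,dx\le\int_\Omega(v(0)-u(0))_+^p\,dx.
\end{equation}
\end{theo}

\section{The contraction property}

We begin with two lemmas, on the matrix and on periodic solutions.

\begin{lem}\label{sign}{\bf (Sign of the matrix)}\\
Let $0<\alpha\le1$ and $p>1$. Then $(\alpha,p)\in K_{|n|}$ if and only if
\begin{equation}\label{K}
\gamma^2\le4\Gamma(1-\Gamma).
\end{equation}
In that case $\alpha p\ge1$, and $Q_{\alpha,p}(v,u)$ is positive semidefinite for all $u,v>0$. In particular $e[v,u]\ge0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{sign}}\\
Condition (\ref{K}) forces $|\gamma|\le1$ and $0\le\Gamma\le1$, that is, $\alpha\ge|n|$ and $\alpha p\ge1$. Multiplied by $\alpha^2(p-1)^2$, it reads
$$n^2(p-1)^2-4\alpha(1-\alpha)(p-1)+4(1-\alpha)^2\le0.$$
For $n\ne0$ the roots in $p$ are $P_\pm(\alpha)$, and for $n=0$ the condition is $\alpha p\ge1$. This gives the equivalence.

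Since $0\le\Gamma\le1$, the diagonal entries of the matrix are positive. Writing $v/u=\exp(2s)$, we have
\begin{align*}
Q_{11}Q_{22}&=(p-1)^2(uv)^\gamma\big(1+4\Gamma(1-\Gamma)\sinh^2s\big),\\
Q_{12}^2&=(p-1)^2(uv)^\gamma\big(1+\sinh^2\gamma s\big).
\end{align*}
As $\sinh$ is odd and convex on $[0,+\infty)$, and $|\gamma|\le1$, we have $\sinh^2\gamma s\le\gamma^2\sinh^2s$. By (\ref{K}), the determinant is nonnegative.\hfill$\Box$

\bigskip
For an integer $k\ge1$, let $C_k=(-k,k)^d$. We call a function \emph{$C_k$-periodic} if it has period $2k$ in each space variable.

\begin{lem}\label{per}{\bf (The periodic case)}\\
Let $(\alpha,p)\in K_{|n|}$, and let $U,V\in C^\infty(\overline Q)$ be positive $C_k$-periodic solutions of (\ref{eq}). Then $u=U^\alpha$ and $v=V^\alpha$ satisfy (\ref{ineq}) with all space integrals restricted to $C_k$. Equality holds if $p>1$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{per}}\\
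Suppose first that $p>1$. By the chain rule,
$$u_t=\dv(u^\gamma\nabla u)+(p-1)\Gamma\,u^{\gamma-1}|\nabla u|^2,$$
and likewise for $v$. Hence $w=v-u$ satisfies $w_t=\dv X+(p-1)\Gamma g$, where
$$X=v^\gamma\nabla v-u^\gamma\nabla u,\qquad g=v^{\gamma-1}|\nabla v|^2-u^{\gamma-1}|\nabla u|^2.$$
Put $z=w_+^{p-1}$. On $\{z>0\}=\{v>u\}$, the definition of $e$ becomes
$$e[v,u]=(p-1)w^{p-2}\big(\nabla w\cdot X-\Gamma wg\big)=\nabla z\cdot X+z\dv X-zw_t.$$
Fix a time and $\delta>0$. The function $(z-\delta)_+$ is periodic and Lipschitz, with gradient $1_{\{z>\delta\}}\nabla z$ almost everywhere. Thus $\int_{C_k}\dv\big((z-\delta)_+X\big)\,dx=0$, which means that
$$\int_{C_k\cap\{z>\delta\}}\big(e[v,u]+zw_t\big)\,dx=\delta\int_{C_k\cap\{z>\delta\}}\dv X\,dx.$$
Let $\delta\to0$. The functions $zw_t$ and $\dv X$ are bounded, and monotone convergence applies to $e[v,u]\ge0$. We obtain
$$\int_{C_k\cap\{v>u\}}e[v,u]\,dx=-\int_{C_k}zw_t\,dx=-\frac1p\,\frac d{dt}\int_{C_k}w_+^p\,dx,$$
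and we integrate in time.

For $(\alpha,p)=(1,1)$, the claim is that $\int_{C_k}(V-U)_+\,dx$ does not increase. Apply the previous case with $|n|<\alpha<1$ and $p=2/\alpha-1$, for which $\Gamma=1/2$ and (\ref{K}) holds. Then drop the dissipation and let $\alpha\to1$.\hfill$\Box$

\bigskip
To pass to the whole space, we quote three classical facts about (\ref{eq}). None of them involves $\alpha$ or $p$.

\begin{itemize}
\item[(A)] {\it Smooth solutions} \cite[Chapter V]{LSU}. Smooth, positive, $C_k$-periodic initial data give rise to a $C_k$-periodic solution in $C^\infty(\overline Q)$, which stays between the minimum and the maximum of the data.

\item[(B)] {\it Interior estimates.} A uniformly bounded family of smooth positive solutions is equicontinuous on compact subsets of $Q$ \cite[Theorem 1.1]{S}. If the family is also bounded below by a positive constant on an open set $O\subset Q$, then its derivatives of each order are uniformly bounded on compact subsets of $O$ \cite[Chapters III--V]{LSU}.

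\item[(C)] {\it Uniqueness} (\cite{BrC}; in this form, \cite[Theorem 3.1]{TEJ}). For data as in (\ref{data}), at most one solution in the sense of Definition \ref{def} is integrable on $(0,T)\times\Omega$ for every $T>0$.
\end{itemize}

\noindent{\bf Proof of Theorem \ref{main}}\\
{\bf Step 1: Periodic approximation}\\
Let $M=1+\max(\|U_0\|_\infty,\|V_0\|_\infty)$. By truncation and mollification, choose $f_k\in C_c^\infty(C_k)$ with $0\le f_k\le M-1$ and $f_k\to U_0$ in $L^1(\Omega)$. Let $U_k$ be the $C_k$-periodic solution given by (A) whose initial data equal $f_k+k^{-d-1}$ on $C_k$. Then
\begin{equation}\label{init}
0<U_k\le M\qquad\mbox{and}\qquad 1_{C_k}U_k(0)\to U_0\quad\mbox{in }L^1(\Omega).
\end{equation}
Define $V_k$ from $V_0$ in the same way, and put $u_k=U_k^\alpha$, $v_k=V_k^\alpha$.

\medskip
\noindent{\bf Step 2: Convergence and regularity}\\
By (B) and the Arzel\`a--Ascoli theorem, a subsequence of $U_k$ converges locally uniformly on $Q$ to a continuous function $\widetilde U$ with values in $[0,M]$. By (\ref{init}) and dominated convergence, $\widetilde U$ satisfies Definition \ref{def} with initial data $U_0$. Since $\int_{C_k}U_k(t)\,dx$ is constant in time, Fatou's lemma gives $\int_\Omega\widetilde U(t)\,dx\le\int_\Omega U_0\,dx$. Hence $\widetilde U=U$ almost everywhere, by (C). Both functions are continuous in $t>0$ with values in $L^1_{loc}(\Omega)$, so they agree at every positive time, and we identify them.

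Near any point where $U>0$, the $U_k$ are eventually bounded below by a positive constant. By (B), $U$ is smooth there and $\nabla U_k\to\nabla U$. The same conclusions hold for $V$, along a further subsequence.

Finally, $|a^\alpha-b^\alpha|\le|a-b|^\alpha$ for $a,b\ge0$, and $\alpha p\ge1$. Therefore
\begin{equation}\label{power}
\int_\Omega|F^\alpha-G^\alpha|^p\,dx\le M^{\alpha p-1}\int_\Omega|F-G|\,dx\qquad\mbox{if}\quad0\le F,G\le M.
\end{equation}
Since $U,V\in C([0,+\infty);L^1(\Omega))$, this yields $u,v\in C([0,+\infty);L^p(\Omega))$. All the regularity assertions are now proved.

\medskip
\noindent{\bf Step 3: The limit $k\to+\infty$}\\
Fix $t>0$. Lemma \ref{per} gives
$$\int_{C_k}(v_k(t)-u_k(t))_+^p\,dx+p\int_0^t\!d\tau\int_{C_k\cap\{v_k>u_k\}}\!e[v_k,u_k]\,dx\le\int_{C_k}(v_k(0)-u_k(0))_+^p\,dx.$$
By (\ref{init}) and (\ref{power}), $1_{C_k}u_k(0)\to u(0)$ and $1_{C_k}v_k(0)\to v(0)$ in $L^p(\Omega)$. So the right-hand side tends to that of (\ref{ineq}).

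On the left, both integrands are nonnegative, by Lemma \ref{sign}. The first converges pointwise to $(v(t)-u(t))_+^p$. For the second, at each point of $Q$ where $v>u>0$, Step 2 shows that $v_k>u_k$ for large $k$ and that $e[v_k,u_k]\to e[v,u]$. Fatou's lemma gives (\ref{ineq}).\hfill$\Box$

\end{document}
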